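\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{{\rm e}}

\begin{document}

\title[The $H$ and $J$ functionals at a single scale]
{Complete exponential sums and the \\ $H$ and $J$ functionals at a single scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wright's estimates for complete exponential sums in
terms of the $H$ and $J$ functionals. It uses a single partition into balls and
no form of Hensel's lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $p$ be a prime and let $m\ge 1$. To each $f\in\Z[X]$ one attaches the
normalised complete sum
$$
S_m(f) \ = \ p^{-m}\sum_{x=0}^{p^m-1} e^{2\pi i f(x)/p^m}.
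$$
For $P\in\Q_p[X]$ write $P^{[k]}=P^{(k)}/k!$ and, using the $p$-adic absolute
value, put
$$
H_P(z)=\max_{k\ge 1}|P^{[k]}(z)|^{1/k},\qquad
J_P(z)=\max_{k\ge 2}|P^{[k]}(z)|^{1/k},\qquad
J_P=\inf_{z\in\Z_p}J_P(z).
$$
By continuity, the infimum may equally be taken over $\Z$. The $H$ functional
comes from the work of Arkhipov, Chubarikov and Karatsuba \cite{ACK} on real
oscillatory integrals. Wright \cite{W} showed that these $p$-adic functionals
control complete sums, and our purpose is to prove his theorems more simply.
Set $f_c(x)=f(x)-cx$.

\begin{theorem}\label{sums}
Let $f\in\Z[X]$ have degree $d\ge 1$ and put $M=\min(1,J_{p^{-m}f}^{-1})$. Then
\begin{equation}\label{upper}
|S_m(f_c)| \ \le \ C_d\,M \qquad\text{for every } c\in\Z,
\end{equation}
while
\begin{equation}\label{lower}
|S_m(f_c)| \ > \ p^{-1}M \qquad\text{for some } c\in\Z.
\end{equation}
If $J_{p^{-m}f}$ is an integer power of $p$, then $|S_m(f_c)|\ge M$ for some
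$c\in\Z$.
\end{theorem}

This is \cite[Theorem 1.1]{W}, slightly strengthened: there $p>d$, and the lower
bounds carry a factor $1/4$ and concern an unspecified multiple $af_c$ of
$f_c$.\footnote{We omit a stray factor $p^{-m}$ from the second display of that
theorem, and we place the integrality condition on $J_{p^{-m}f}$, as is done in
its proof.} For $p>d\ge2$ we will see that $C_d=d-1$ is admissible in
\eqref{upper}.

The bound \eqref{upper} follows from the main theorem, which describes the local
integrals
$$
I_P(H) \ = \ \int_{\{z\in\Z_p:\ H_P(z)\ge H\}}\e(P(z))\,dz,\qquad H>0,
$$
in terms of the finite field sums $W(Q)=\sum_{t=0}^{p-1}e^{2\pi iQ(t)/p}$. Here
$\e$ is the standard additive character of $\Q_p$.

\begin{theorem}\label{main}
Let $P\in\Q_p[X]$ have degree $d\ge1$, let $H>0$, and let $s$ be the integer with
$p^{s-1}<H\le p^s$. There are $\epsilon\in\{0,1\}$ and $Q\in\Z[X]$, nonconstant
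mod $p$, such that
\begin{equation}\label{formula}
I_P(H) \ = \ \epsilon\,p^{-s}\,W(Q) \ + \ O_d(H^{-1}).
\end{equation}
When $\epsilon=1$, the following also hold.
\begin{itemize}
\item[(a)] Some $z_*\in\Z_p$ satisfies
$$
H_P(z_*)=|P'(z_*)|=p^s,\qquad J_P(z_*)=|P''(z_*)/2|^{1/2}=p^{s-1/2},
$$
and $|P^{[k]}(z_*)|\le p^{ks-(k-1)}$ for $1\le k\le d$.
\item[(b)] $W(Q)=W(Q_1)+\cdots+W(Q_N)+O(1)$, where $1\le N\le C_d$ and each
$Q_j\in\Z[X]$ has degree between $2$ and $d$ mod $p$.
\end{itemize}
In all cases, and for every prime $p$,
\begin{equation}\label{bound}
|I_P(H)| \ \le \ C_d\,\min\bigl(\sqrt p\,H^{-1},\,J_P^{-1}\bigr).
\end{equation}
\end{theorem}

When $H$ is an integer power of $p$, this contains every assertion of
\cite[Theorem 1.2]{W}. For other $H$ it contains all but one, namely that
$\epsilon=1$ forces $H=p^s$, and that assertion is false. Part (b) is an
addition. The statement in \cite{W} does not bound the degree of $Q$, although
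the appeal made there to Weil's estimate presupposes a bound. Our $Q$ may have
large degree when $N\ge2$, and we apply Weil's estimate to the $Q_j$ instead. We
do not claim that a single $Q$ of degree at most $d$ suffices, and the step in
\cite{W} which would give this fails. Section \ref{comments} explains both points
with one example.

The proof in \cite{W} decomposes the domain according to the sizes of both
$H_P(z)$ and $J_P(z)$. It then uses a higher order Hensel lemma, in several
nested case analyses, to place $z$ near a zero in $\Z_p$ of a derivative of $P$.
We cut $\Z_p$ just once, into balls of radius $p^{1-s}$, and reduce the rescaled
phase mod $p$ on each ball. Where the reduction is linear, the ball contributes
nothing. The identity $g'/g=\sum_\xi (z-\xi)^{-1}$ shows that only $O_d(1)$ balls
remain, and each of them contributes at most one sum $p^{-s}W(Q_j)$, with error
$O_d(p^{-s})$.

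The ingredients are classical. Rescaling the phase and discarding nonstationary
residue classes are the steps of Hua's recursion \cite{Hua}, developed in
\cite{LV,CZ,CG}; here the value of $H$ selects the scale and no recursion is
needed. Looking for nearby zeros of derivatives is Wright's idea
\cite[Section 8]{W}. We allow those zeros to lie in the algebraic closure, as in
\cite{LV,KW}, and this is what removes Hensel's lemma. The resulting Lemma
\ref{logder} is an easy ultrametric analogue of the Boole--Loomis estimate for
logarithmic derivatives \cite{L}. According to \cite[Section 3.1]{HS}, Dall'Ara
and Wright have a new proof of the Arkhipov--Chubarikov--Karatsuba estimate which
extends to local fields; we have not seen that work.

\subsection*{Several variables}
For $P\in\Q_p[X_1,\dots,X_n]$ put $P^{[\alpha]}=\partial^\alpha P/\alpha!$ and
$H_P(z)=\max_{|\alpha|\ge1}|P^{[\alpha]}(z)|^{1/|\alpha|}$, and define $I_P(H)$
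as before with $\Z_p^n$ in place of $\Z_p$. The first half of our argument works
for any $n$ and recovers \cite[Theorem 1.5]{W}.

\begin{theorem}\label{several}
If $P\in\Q_p[X_1,\dots,X_n]$ has degree $d\ge1$, then
$|I_P(H)|\le C_{d,n}\,p\,H^{-1}$ for all $H>0$.
\end{theorem}

\subsection*{Structure of the paper}
Section \ref{basic} collects standard facts. Section \ref{comments} contains the
example and Section \ref{lower-proof} the lower bounds; neither is used later.
The upper bounds and Theorem \ref{main} are proved in Sections \ref{sublevel},
\ref{several-proof} and \ref{main-proof}.

\subsection*{Notation}
The constants $C_d$ and $C_{d,n}$, and those implied by $O_d$ and $O_{d,n}$,
depend only on their subscripts and may change from line to line. The constant in
$O(1)$ is absolute. We read $0^{-1}$ as $\infty$. For a multi-index $\alpha$ we
write $|\alpha|=\alpha_1+\cdots+\alpha_n$, and $e_i$ is the $i$th coordinate
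vector.

\section{Basic facts over $\Q_p$}\label{basic}

See \cite{K} for background. The character $\e$ is given by $\e(z)=e^{2\pi iy}$
for any $y\in\Z[1/p]$ with $z-y\in\Z_p$, and its kernel is $\Z_p$. Haar measure
gives $\Z_p^n$ mass $1$. We put $I_P=\int_{\Z_p}\e(P(z))\,dz$. For $f\in\Z[X]$
the function $\e(p^{-m}f)$ is constant on cosets of $p^m\Z_p$, so
$S_m(f)=I_{p^{-m}f}$. Since $H_P(z)\ge J_P$ on $\Z_p$,
\begin{equation}\label{whole}
I_P(H)=I_P\qquad\text{whenever } 0<H\le J_P .
\end{equation}
The absolute value extends to an ultrametric absolute value on the algebraic
closure of $\Q_p$. If a polynomial $F$ has coefficients in $\Z_p$, then so does
every $F^{[\alpha]}$, and we write $\overline F$ for the reduction of $F$ mod
$p$.

The next lemma is the usual principle of nonstationary phase.

\begin{lemma}\label{vanish}
Let $F\in\Z_p[X_1,\dots,X_n]$, let $\nu\ge2$ be an integer, and let $t\in\Z_p^n$
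satisfy $\nabla F(t)\not\equiv0$ mod $p$. Then
$\int_{t+p\Z_p^n}\e(p^{-\nu}F(u))\,du=0$.
\end{lemma}

\begin{proof}
Choose $i$ so that $c=\partial_iF(t)$ is a unit. As $2(\nu-1)\ge\nu$, Taylor's
formula gives $F(u+p^{\nu-1}e_i)\equiv F(u)+p^{\nu-1}c$ mod $p^\nu$ for
$u\in t+p\Z_p^n$. Translation by $p^{\nu-1}e_i$ therefore preserves the domain
and multiplies the integrand by $\e(c/p)\ne1$.
\end{proof}

As in \cite{W}, the one deep input is Weil's estimate \cite{Weil}: if
$Q\in\Z[X]$ and $\overline Q$ has degree $k$ with $1\le k<p$, then
\begin{equation}\label{weil}
|W(Q)| \ \le \ (k-1)\sqrt p .
\end{equation}
Some such input is needed, since \eqref{upper} asserts square root cancellation
in $W(f)$ when $m=1$ and $f''$ has no zero mod $p$.

\section{Comments on the statement of Theorem \ref{main}}\label{comments}

Let $p\ge5$, let $a\equiv1$ mod $p$ be an integer, and take
$$
P(z)=ap^{-3}(z^3-3z),\qquad p^{3/2}<H\le p^2 .
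$$
On a residue class $z\not\equiv\pm1$ mod $p$ we have $H_P(z)=p^3$, and the
integral vanishes by Lemma \ref{vanish}. For $z=\pm1+pu$ with $u\in\Z_p$,
$$
P(z)=\mp2ap^{-3}\pm3ap^{-1}u^2+au^3,\qquad H_P(z)=\max(p^2|u|,\,p^{3/2}).
$$
Hence, with the Gauss sum $G=W(3X^2)$ of modulus $\sqrt p$,
\begin{equation}\label{example}
p^2I_P(H) \ = \ 2\,{\rm Re}\bigl[e^{-4\pi ia/p^3}(G-1)\bigr].
\end{equation}
As $a$ varies, the exponential runs through a coset of the $p^2$th roots of
unity. So \eqref{example} comes within $O(1)$ of every point of $[0,2\sqrt p]$.

First take $H=p^{7/4}$. For large $p$ and suitable $a$ we get
$H|I_P(H)|\ge p^{1/4}$, which rules out $\epsilon=0$. But $H$ is not a value of
$|P'|$ on $\Z_p$. Thus the clause $H=p^s=|P'(z_*)|$ of \cite[Theorem 1.2]{W}
cannot hold for general $H$.

Next take $H=p^2$. The two critical points contribute two Gauss sums with an
essentially arbitrary relative phase. If \eqref{formula} always held with
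$\deg Q\le d$, then for every prime $p$ the moduli of the sums $W(Q)$ with
$\deg Q\le3$ would come within $O(1)$ of every point of $[0,2\sqrt p]$. We do not
know whether this is true. In \cite[Section 13]{W}, the reduction to one sum
rests on the claim that a certain set $\mathcal F'$ has $O_d(1)$ elements. In the
present example $\mathcal F'$ consists of the $2(p-1)$ classes $\pm1+pu$ mod
$p^2$ with $p\nmid u$.

Neither point affects the deduction of the Phong--Stein and Loxton--Vaughan
bounds in \cite[Section 7]{W}, which needs only part (a) and the inequality
\eqref{two-terms} below.

\section{Proof of the lower bounds in Theorem \ref{sums}}\label{lower-proof}

Let $P=p^{-m}f$. By compactness, $J_P(z_0)=J_P$ for some $z_0\in\Z_p$. Let
$\sigma$ be the least nonnegative integer with $J_P\le p^\sigma$. Then
$\sigma\le m$ and $p^{-\sigma}>p^{-1}M$. Moreover $p^{-\sigma}=M$ if $J_P$ is an
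integer power of $p$.

Choose an integer $b\equiv f'(z_0)$ mod $p^m$. By Taylor's formula,
$\e(p^{-m}f_b)$ is constant on $B=z_0+p^\sigma\Z_p$, the ball also used in
\cite[Section 6]{W}. On $\Z_p$, the indicator function of $B$ equals
$p^{-\sigma}\sum_{0\le j<p^\sigma}\e(j(z_0-z)/p^\sigma)$. Hence
$$
p^{-\sigma}=\Bigl|\int_B\e(p^{-m}f_b(z))\,dz\Bigr|
\le p^{-\sigma}\sum_{0\le j<p^\sigma}\bigl|S_m(f_{b+jp^{m-\sigma}})\bigr|
\le\max_{c\in\Z}|S_m(f_c)|,
$$
which proves both lower bounds.

\section{A sublevel set estimate}\label{sublevel}

\begin{lemma}\label{logder}
Let $g\in\Q_p[X_1,\dots,X_n]$ have degree at most $d$, let $1\le i\le n$ and let
$\delta>0$. Then the set
$$
\bigl\{z\in\Z_p^n:\ \partial_ig(z)\ne0,\ \ |g(z)|\le\delta\,|\partial_ig(z)|\bigr\}
$$
has measure at most $d\delta$.
\end{lemma}

\begin{proof}
By Fubini's theorem we may take $n=1$. The set is empty if $g$ is constant.
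Otherwise let $\xi$ run over the roots of $g$ in the algebraic closure, with
multiplicity. If $|z-\xi|>\delta$ for every $\xi$, then
$$
\Bigl|\frac{g'(z)}{g(z)}\Bigr| \ = \ \Bigl|\sum_\xi\frac1{z-\xi}\Bigr|
\ < \ \frac1\delta .
$$
So our set is covered by the at most $d$ sets $\{z\in\Z_p:|z-\xi|\le\delta\}$.
Each has diameter at most $\delta$, and therefore measure at most $\delta$.
\end{proof}

\section{The proof of Theorem \ref{several}}\label{several-proof}

Since $|I_P(H)|\le1$, we may assume $H>1$. Let $p^{s-1}<H\le p^s$, so that
$s\ge1$, and put
$$
r=p^{1-s},\qquad \Omega=\{z\in\Z_p^n: H_P(z)\ge H\}.
$$
Partition $\Z_p^n$ into balls $B=z_B+p^{s-1}\Z_p^n$ of radius $r$. Then
$I_P(H)=\sum_BI_B$, where $I_B=\int_{B\cap\Omega}\e(P(z))\,dz$. On each ball
write
$$
P(z_B+p^{s-1}u) \ = \ P(z_B)+p^{-\nu}F(u),
$$
where the integer $\nu=\nu_B$ is chosen so that $F=F_B$ has coefficients in
$\Z_p$ and $\overline F\ne0$. Since $F(0)=0$, the reduction $\overline F$ is
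nonconstant. Call $B$ \emph{linear} if $\deg\overline F=1$ and \emph{curved}
otherwise. Differentiating, we find that at each point $z=z_B+p^{s-1}u$ of $B$,
\begin{equation}\label{key}
r^{|\alpha|}\,|P^{[\alpha]}(z)| \ = \ p^\nu\,|F^{[\alpha]}(u)| \ \le \ p^\nu
\qquad(|\alpha|\ge1).
\end{equation}
This has two immediate consequences.
\begin{itemize}
\item[(i)] If $\nu\le0$, then $H_P(z)\le r^{-1}<H$ on $B$, so $I_B=0$.
\item[(ii)] If $\nu\ge1$ and $\nabla F(u)\not\equiv0$ mod $p$, then
$H_P(z)\ge p^\nu r^{-1}\ge p^s$, so $z\in\Omega$.
\end{itemize}

\begin{lemma}\label{linear}
If $B$ is linear, then $I_B=0$.
\end{lemma}

\begin{proof}
By (i) we may assume $\nu\ge1$. The gradient of $\overline F$ is a nonzero
constant, so $B\subseteq\Omega$ by (ii). If $\nu\ge2$, apply Lemma \ref{vanish}
to every residue class of $u$ mod $p$. If $\nu=1$, then $u\mapsto\e(F(u)/p)$ is a
nontrivial character of $\Z_p^n$, and its integral is $0$.
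\end{proof}

\begin{lemma}\label{curved}
The curved balls have total measure at most $C_{d,n}\,r$. When $n=1$, there are
at most $d^3$ of them.
\end{lemma}

\begin{proof}
Let $B$ be curved and let $u^\alpha$ be a monomial of top degree in
$\overline F$. Then $F^{[\alpha]}$ reduces to a nonzero constant, so for this
$\alpha$ equality holds in \eqref{key} throughout $B$. As $|\alpha|\ge2$, we can
write $\alpha=\beta+e_i$ with $|\beta|\ge1$. Comparing \eqref{key} for $\beta$
and for $\alpha$ gives
$$
P^{[\alpha]}(z)\ne0\quad\text{and}\quad|P^{[\beta]}(z)|\le r\,|P^{[\alpha]}(z)|
\qquad(z\in B).
$$
Now $\partial_iP^{[\beta]}=\alpha_iP^{[\alpha]}$, and the integer
$\alpha_i\in[1,d]$ has $p$-adic absolute value at least $1/d$. Hence $B$ lies in
the set of Lemma \ref{logder} with $g=P^{[\beta]}$ and $\delta=dr$. That set has
measure at most $d^2r$ and depends on $B$ only through the pair $(\beta,i)$.
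There are $O_{d,n}(1)$ such pairs. When $n=1$ there are fewer than $d$, and each
ball has measure $r$.
\end{proof}

The two lemmas give $|I_P(H)|\le C_{d,n}\,r\le C_{d,n}\,p\,H^{-1}$, which is
Theorem \ref{several}.

\section{The proof of Theorem \ref{main}}\label{main-proof}

Now $n=1$. If $H\le1$ or $p\le4d^8$, then $I_P(H)=O_d(H^{-1})$, trivially or by
Theorem \ref{several}, and \eqref{formula} holds with $\epsilon=0$ and $Q=X$. In
proving \eqref{formula}, (a) and (b), we may therefore assume that $H>1$ and
$p>4d^8$. We keep the notation of Section \ref{several-proof}.

\subsection*{The main term}
By (i) and Lemma \ref{linear}, only curved balls with $\nu\ge1$ contribute. Split
such a ball into the $p$ classes $u\equiv t$ mod $p$, each of measure $p^{-s}$ in
the variable $z$. Since $p>d$, the polynomial $\overline{F'}$ is nonzero, so at
most $d-1$ classes have $F'(t)\equiv0$ mod $p$. All the other classes lie in
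$\Omega$, by (ii).

If $\nu\ge2$, these other classes contribute nothing by Lemma \ref{vanish}, and
$I_B=O_d(p^{-s})$. If $\nu=1$, the integrand is constant on each class, and
$$
I_B \ = \ p^{-s}\,\e(P(z_B))\sum_{t=0}^{p-1}\e(F(t)/p) \ + \ O_d(p^{-s}).
$$
In this case choose $b\in\Z$ with $|\e(P(z_B))-e^{2\pi ib/p}|\le\pi/p$, and choose
$Q_B\in\Z[X]$ congruent to $F+b$ mod $p$. Then $2\le\deg\overline{Q_B}\le d$ and
$I_B=p^{-s}W(Q_B)+O_d(p^{-s})$.

Let $Q_1,\dots,Q_N$ be the polynomials so obtained from the curved balls with
$\nu=1$, and put $\epsilon=\min(1,N)$. By Lemma \ref{curved} we have $N\le d^3$
and, as $p^{-s}\le H^{-1}$,
\begin{equation}\label{expansion}
I_P(H) \ = \ p^{-s}\,T+O_d(H^{-1}),\qquad T=W(Q_1)+\cdots+W(Q_N).
\end{equation}
Weil's estimate \eqref{weil} gives $|T|\le\epsilon\,d^4\sqrt p$.

\subsection*{The point $z_*$}
Suppose $\epsilon=1$ and take a curved ball with $\nu=1$. The reduction of $F'F''$
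is nonzero and has degree less than $2d<p$. So $F'(u_*)$ and $F''(u_*)/2$ are both
units for some $u_*\in\Z_p$. At $z_*=z_B+p^{s-1}u_*$, \eqref{key} reads
$$
|P^{[k]}(z_*)| \ \le \ p\,r^{-k} \ = \ p^{ks-(k-1)},
$$
with equality for $k=1$ and $k=2$. The $k$th root of the right side is
$p^{s-1+1/k}$, which decreases in $k$. This proves (a).

\subsection*{Writing the main term as one sum}
If $N=0$ take $Q=X$, and if $N=1$ take $Q=Q_1$. For $N\ge2$, note that
$|T|\le d^4\sqrt p\le p-1$. A complex number of modulus at most $2$ is a sum of
two of modulus $1$, so $T=\frac{p-1}{2}(\omega_1+\omega_2)$ with
$|\omega_1|=|\omega_2|=1$. Choose integers $b_j$ with
$|\omega_j-e^{2\pi ib_j/p}|\le\pi/p$. By interpolation mod $p$, some $Q\in\Z[X]$
takes the value $b_1$ at $(p-1)/2$ residues, the value $b_2$ at $(p-1)/2$ others,
and the value $b_1+1$ at the last one. This $Q$ is nonconstant mod $p$, and
$|W(Q)-T|\le\pi+1$. Together with \eqref{expansion}, this proves \eqref{formula}
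and (b).

\subsection*{The bounds \eqref{bound} and \eqref{upper}}
We have now shown, for all $p$ and $H$, that
\begin{equation}\label{two-terms}
|I_P(H)| \ \le \ C_d\bigl(\epsilon\,p^{1/2-s}+H^{-1}\bigr).
\end{equation}
The right side is $O_d(\sqrt p\,H^{-1})$. When $H\ge J_P$ it is also
$O_d(J_P^{-1})$, because $\epsilon=1$ implies $J_P\le J_P(z_*)=p^{s-1/2}$. The
case $H<J_P$ reduces to $H=J_P$ by \eqref{whole}. This proves \eqref{bound} and
completes the proof of Theorem \ref{main}.

For \eqref{upper}, take $P=p^{-m}f_c$, so that $J_P=J_{p^{-m}f}$. If $J_P\le1$,
use $|S_m(f_c)|\le1$. Otherwise $S_m(f_c)=I_P(J_P)$ and \eqref{bound} applies.
This completes the proof of Theorem \ref{sums}.

\medskip

{\bf Remark}: For $p>d\ge2$, the same partition gives $|I_P|\le(d-1)J_P^{-1}$. We
may assume $J_P>1$ and take $H=J_P$. Then $\Omega=\Z_p$, so every ball has
$\nu\ge1$ by (i). Let $k_B=\deg\overline{F'}$, and factor $F'$ over the algebraic
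closure as
$$
F'(u)=c\prod_{|\eta|\le1}(u-\eta)\prod_{|\eta|>1}(1-u/\eta).
$$
Both $F'$ and $F'/c$ have integral coefficients and nonzero reduction, so
$|c|=1$. Hence $k_B$ counts the roots $\eta$ with $|\eta|\le1$, that is, the roots
$\xi$ of $P'$ with $|\xi-z_B|\le r$. No root is counted for two balls, so
$\sum_Bk_B\le d-1$. If $\nu\ge2$, Lemma \ref{vanish} gives
$|I_B|\le k_Bp^{-s}\le k_BJ_P^{-1}$. If $\nu=1$, then $J_P\le p^{s-1/2}$ by
\eqref{key}, and \eqref{weil} gives $|I_B|\le k_Bp^{1/2-s}\le k_BJ_P^{-1}$.
Summing over $B$ proves the claim.

\end{document}
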